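\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\wc}{\operatorname{wc}}
\newcommand{\hgt}{\operatorname{ht}}

\theoremstyle{plain}
\newtheorem{num}{Notation}[section]
\newtheorem{defi}[num]{Definition}
\newtheorem{thm}[num]{Theorem}
\newtheorem{lem}[num]{Lemma}
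\newtheorem{prop}[num]{Proposition}
\newtheorem{cor}[num]{Corollary}
\newtheorem{conj}[num]{Conjecture}
\theoremstyle{remark}
\newtheorem{exa}[num]{Example}
\newtheorem{rem}[num]{Remark}

\begin{document}
\title{Heisenberg crystals and combinatorial wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bezrukavnikov's conjecture on combinatorial wall-crossing.
It concerns the composition of extended Mullineux involutions along a Farey sequence,
and predicts that the supports of the resulting simple modules for rational Cherednik
algebras can be computed by merely conjugating partitions.
For each generic slope, we construct a new indexation of partitions by conjugacy classes
of the symmetric group, using arcs in the Hilbert scheme of the plane.
In this indexation, the Heisenberg crystal attached to a wall can be read off the cycle type,
and the Mullineux involution disappears from the wall-crossing rule.
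We also obtain a closed formula for the iterated wall-crossing of any rectangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Mullineux involution $m_e$ describes the effect of the sign twist on the simple modules
of the symmetric group in characteristic $e$, and of its Hecke algebra at an $e$-th root of unity.
Kleshchev's work \cite{Kle96} identifies it with a symmetry of the $\sle$-crystal of the
Fock space, see also \cite{LLT96}, and Ford and Kleshchev \cite{FK97} deduced
Mullineux's original rule \cite{Mul79}.
Both descriptions are recursive, and neither suggests any relation between the maps $m_e$
for different values of $e$.

Rational Cherednik algebras give a reason to look for one.
The simple modules in their category $\cO$ \cite{GGOR03} are labelled by all partitions,
and the $\sle$-crystal is not enough to describe them.
Shan and Vasserot \cite{SV12} showed that supports are also governed by a Heisenberg algebra.
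Gerber \cite{Ger18} and Losev \cite{Los21} expressed its action by a second crystal,
which commutes with the first.
In type $A$, the support of a simple module is determined by the depth of its label
in this Heisenberg crystal \cite{Wil17}.
Moreover, Losev \cite{Los21} proved that the wall-crossing functor induces on partitions
an extension of the Mullineux involution.
Higher level versions have been studied in \cite{JL18} and \cite{GJN20}.

\medskip

Now let a real parameter run from $0$ to $1$, and apply this bijection each time that it
crosses a fraction, taking for $e$ the denominator.
This process is called \emph{combinatorial wall-crossing}.
Bezrukavnikov conjectured that the Heisenberg depths met along the way agree with those of
a second, elementary process, in which one only conjugates the parts divisible by $e$.
The conjecture is recorded by Dimakis and Yue \cite{DY19}, who determined the trajectory of
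the one-row partition. Dobrovolska \cite{Dob21} later gave a simpler description of that trajectory.
To our knowledge, the general case has remained open.

\medskip

We prove the conjecture for all partitions, in a stronger form:
at each wall, the two processes give the same vertex of the Heisenberg crystal
(Theorem \ref{thm_main}).
The strategy has a parallel in \cite{Ger18}.
There, a suitable change of indexation separates several commuting crystals,
and each vertex splits into its Kashiwara components and a partition which records its periods.
Here, we need an indexation which does this for varying $e$.
For each generic slope $\theta$, we construct a bijection $\Psi_\theta$ from cycle types to partitions.
Next to a fraction with denominator $e$, it turns a cycle of length $et$ into a period made of
$e$ rows, or $e$ columns, of length $t$. The other cycles give a vertex of the $\sle$-crystal.

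The bijection $\Psi_\theta$ is defined by taking limits of arcs in the Hilbert scheme.
Attaching a conjugacy class to a generic arc is the idea behind the Kazhdan--Lusztig map \cite{KL88}.
Our proof of bijectivity is a twisted form of the comparison of volume forms used in the
McKay correspondence \cite{Bat99,DL02}; see \cite{WY15} for the case of the Hilbert scheme.

\medskip

Section \ref{sec_comb} recalls the two crystals and states the conjecture.
Section \ref{sec_hilb} collects standard facts on the Hilbert scheme.

In Section \ref{sec_mull}, we show that the Mullineux involution exchanges the Jordan types of
two generic commuting graded operators. This is essentially known, but we include a proof.

Section \ref{sec_index} constructs $\Psi_\theta$ and proves that it is bijective.
The main point is the Jacobian computation of Proposition \ref{prop_generic}.

In Section \ref{sec_wall}, we compare the indexations on the two sides of a wall.
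This gives a decomposition theorem (Theorem \ref{thm_decomp}), from which the conjecture follows.

Section \ref{sec_appl} contains the formula for rectangles
and the consequence for Cherednik algebras.

\section{General combinatorics}\label{sec_comb}

\subsection{Partitions}\

Let $\Pi(n)$ be the set of partitions of $n$, and write $\la'$ for the conjugate of $\la$.
The \emph{boxes} of $\la$ are the pairs $(a,b)$ of non-negative integers with $a<\la_{b+1}$.
We identify $(a,b)$ with the monomial $x^ay^b$. Its \emph{content} is $a-b$, and
$\cont(\la)$ is the sum of the contents of the boxes of $\la$.
Rows are drawn from top to bottom.

Let $e\geq1$. We denote by $\la\cup\mu$ the partition whose parts are those of $\la$ and of $\mu$.
The partition $\si^{[e]}$ is obtained from $\si$ by repeating each part $e$ times,
and $e\si$ by multiplying each part by $e$.
A partition is \emph{$e$-regular} if no part occurs $e$ times or more,
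and \emph{$e$-class regular} if no part is divisible by $e$.
For $e=1$, both conditions mean that it is empty.
Any partitions $\la$ and $\ka$ can be written uniquely as
\begin{equation}\label{eq_split}
\la=\nu\cup\si^{[e]}\qquad\text{and}\qquad\ka=\rho\cup e\tau,
\end{equation}
with $\nu$ $e$-regular and $\rho$ $e$-class regular.
We set $\si_e(\la)=\si$ and $\tau_e(\ka)=\tau$.

The \emph{residue} of a box is its content modulo $e$, and an \emph{$i$-box} is a box of residue $i$.
Let $w_e(\la)$ be the number of hook lengths of $\la$ divisible by $e$.
If $\la$ has $n_i$ boxes of residue $i$, then
\begin{equation}\label{eq_weight}
w_e(\la)=n_0-\frac12\sum_{i\in\Z/e\Z}(n_i-n_{i+1})^2,
\end{equation}
see \cite[Section 2]{Fay06}.

\subsection{Two commuting crystals}\

Let $e\geq2$ and $i\in\Z/e\Z$.
List the addable and removable $i$-boxes of $\la$ from top to bottom.
In this word, repeatedly delete two consecutive letters consisting of an addable box followed by a removable box.
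The removable boxes which survive are called \emph{normal}, and $\eps_i(\la)$ is their number.
The Kashiwara operator $\te_i$ removes the lowest normal $i$-box, and $\tf_i$ is its partial inverse.
The operator $\te_i^{\,\eps_i(\la)}$ removes all the normal $i$-boxes of $\la$.

The connected component of $\emptyset$ in this crystal consists of the $e$-regular partitions \cite{MM90}.
The \emph{Mullineux involution} is the unique permutation $m_e$ of this component such that
\begin{equation}\label{eq_mull}
m_e(\emptyset)=\emptyset\qquad\text{and}\qquad m_e\circ\tf_i=\tf_{-i}\circ m_e\quad\text{for all } i,
\end{equation}
see \cite{Kle96,LLT96,FK97}. We also set $m_1(\emptyset)=\emptyset$.

\begin{lem}\label{lem_normal}
For $t\geq1$, let $R_i(t)$ be the number of rows of $\la$ of length at least $t$ which end with an $i$-box.
The number of normal $i$-boxes in the rows of length at least $t$ is
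$$\max_{s\geq t}\,\big(R_i(s)-R_{i-1}(s)\big).$$
\end{lem}

\begin{proof}
Among the rows of a given length, the last residue decreases by one from each row to the next.
So the rows ending in $i$ pair off with the rows ending in $i-1$, with two possible exceptions.
These are the last row, if it has a removable $i$-box, and the first row, if it has an addable $i$-box.
Hence $R_i(s)-R_{i-1}(s)$ is the excess of removable over addable $i$-boxes in the rows of length at least $s$.

The number of normal boxes in an initial segment of the word is the largest excess
of an initial segment contained in it.
This maximum is attained by the empty segment or by one ending with a removable box.
Such a segment consists of the letters in the rows of length at least $s$, for some $s$.
\end{proof}

Following \cite{Ger18}, call a group of $e$ equal rows a \emph{period}.
A period does not contribute to $R_i(s)-R_{i-1}(s)$.
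So in \eqref{eq_split}, the Kashiwara operators act on $\nu$ and fix $\si$.
The \emph{Heisenberg crystal} is the graph whose arrows fix $\nu$ and add a box to $\si$.
It commutes with the $\sle$-crystal, and the \emph{depth} of $\la$ in it is $|\si_e(\la)|$.
This is the level one counterpart of \cite[Section 6]{Ger18};
in level one, the underlying operators go back to Leclerc and Thibon \cite{LT00}.

\subsection{Bezrukavnikov's conjecture}\

With the notation of \eqref{eq_split}, define two permutations of $\Pi(n)$ by
\begin{equation}\label{eq_wc}
\wc_e(\la)=\big(m_e(\nu)\cup(\si')^{[e]}\big)'
\qquad\text{and}\qquad
t_e(\ka)=\rho\cup e\tau'.
\end{equation}

Fix $n\geq1$. A \emph{wall} is a rational number $d/e$ with $1\leq e\leq n$.
Fractions are always written in lowest terms.
A \emph{chamber} is a connected component of the complement of the walls in $\R$.
Let $\theta\in(0,1)$ lie in a chamber, and let $d_1/e_1<\dots<d_r/e_r$ be the walls in $(0,\theta)$. Set
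$$W_\theta=\wc_{e_r}\circ\dots\circ\wc_{e_1}\qquad\text{and}\qquad
T_\theta=t_{e_r}\circ\dots\circ t_{e_1}.$$
In our notation, the conjecture recorded in \cite{DY19} reads as follows.

\begin{conj}[Bezrukavnikov]\label{conj_bez}
Let $d/e\in(0,1)$ be a wall, and let $\theta$ lie in the chamber immediately to its left.
For all $\la\in\Pi(n)$, we have
$$|\si_e(W_\theta(\la))|=|\tau_e(T_\theta(\la'))|.$$
\end{conj}

\begin{exa}\label{exa_six}
Take $\la=1^6$. The table shows the two partitions which arrive at each wall.
$$
{\small\setlength{\arraycolsep}{4pt}\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
d/e&\frac16&\frac15&\frac14&\frac13&\frac25&\frac12&\frac35&\frac23&\frac34&\frac45&\frac56\\ \hline
W_\theta(\la)&1^6&6&4.2&2^3&6&4.2&2^2.1^2&1^6&3^2&2^2.1^2&1^6\\
T_\theta(\la')&6&6&6&6&3^2&3^2&3^2&3^2&6&6&6\\ \hline
\si_e=\tau_e&1&\emptyset&\emptyset&2&\emptyset&\emptyset&\emptyset&1^2&\emptyset&\emptyset&1
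\end{array}}
$$
\end{exa}

\section{Reminders on the Hilbert scheme}\label{sec_hilb}

\subsection{Charts}\label{sec_charts}\

Let $H$ be the Hilbert scheme of $n$ points in $\C^2$.
Its points over a field $F\supset\C$ are the $n$-dimensional quotient algebras $M$ of $F[x,y]$.
For $\la\in\Pi(n)$, let $U_\la$ be the open subset where the boxes of $\la$ form a basis of $M$.
For each monomial $p$, the relation
$$p=\sum_{q\in\la}c^p_q(M)\,q\qquad\text{in } M$$
defines regular functions $c^p_q$ on $U_\la$.
Let $I_\la\in U_\la$ be the point at which $c^p_q=0$ for all $p\notin\la$.

The multiplicative group acts on $H$: the point $t\cdot M$ is obtained by replacing
the generators $x,y$ of $M$ by $tx,t^{-1}y$.
A function $c$ has \emph{weight} $h$ if $c(t\cdot M)=t^hc(M)$.
Thus $c^p_q$ has weight $\cont(p)-\cont(q)$. We use the following facts.

\begin{thm}\label{thm_hilb}\
\begin{enumerate}
\item \cite{Fog68}, \cite[Section 2]{Hai98}
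The variety $H$ is smooth and irreducible of dimension $2n$.
The $U_\la$ are affine and cover $H$, and $\C[U_\la]$ is generated by the $c^p_q$ with $p\notin\la$.
\item \cite[Section 2]{Hai98}
Among these generators, there is a system of local coordinates $\ga_1,\dots,\ga_{2n}$ at $I_\la$.
Their weights $h_1,\dots,h_{2n}$ are the $n$ hook lengths of $\la$ and their negatives.
\item \cite[Chapter 1]{Nak99}
There is a nowhere vanishing $2n$-form $\Omega$ on $H$ whose pull-back to the space of
$n$ distinct ordered points $(x_i,y_i)$ is $\bigwedge_i dx_i\wedge dy_i$.
\end{enumerate}
\end{thm}

The form $\Omega$ is invariant under the action, and $\sum_s h_s=0$. Therefore
\begin{equation}\label{eq_J}
d\ga_1\wedge\dots\wedge d\ga_{2n}=J\,\Omega,
\end{equation}
where $J\in\C[U_\la]$ has weight $0$ and $J(I_\la)\neq0$.

\subsection{Jordan types}\

Let $A_\la\subset U_\la$ be the subvariety on which all the $c^p_q$ with $p\notin\la$
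and of non-negative weight vanish.
This is the set of points $M$ such that $t\cdot M$ tends to $I_\la$ as $t\to\infty$.

\begin{lem}\label{lem_jordan}
A point $M$ of $H$, over any field containing $\C$, lies in $A_\la$
if and only if $x$ is nilpotent on $M$ with Jordan type $\la$.
In this case, each $x^ay^b\notin\la$ is a linear combination of boxes $x^{a'}y^{b'}\in\la$
with $a'\geq a$ and $b'<b$.
\end{lem}

\begin{proof}
Suppose that $x$ is nilpotent of type $\la$.
The space $x^aM/x^{a+1}M$ has dimension $\la'_{a+1}$, and it is generated by $x^a$ under multiplication by $y$.
So the boxes $x^{a'}y^{b'}\in\la$ with $a'\geq a$ form a basis of $x^aM$.
If $x^ay^b\notin\la$, these boxes satisfy $b'<\la'_{a+1}\leq b$.
This proves the last claim, and shows that $M\in A_\la$.

Conversely, let $M\in A_\la$. Multiplication by $x$ sends each box of $\la$ to a combination of boxes
of larger content, so it is nilpotent. If $\mu$ is its type, then $M\in A_\mu$.
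Since limits are unique, $\mu=\la$.
\end{proof}

We say that $M$ is \emph{$e$-graded} if it is fixed by the $e$-th roots of unity.
This means that $M$ is $\Z/e\Z$-graded, with $x$ in degree $1$ and $y$ in degree $-1$.
In $U_\la$, it amounts to the vanishing of the $c^p_q$ whose weight is not divisible by $e$.
The $e$-graded points form a smooth variety, whose cotangent space at $I_\la$
has as a basis the $d\ga_s$ with $e\mid h_s$.
Let $A^e_\la$ be its intersection with $A_\la$.
By the theorem of Bia{\l}ynicki-Birula on attracting sets \cite{BB73},
\begin{equation}\label{eq_cell}
A^e_\la\text{ is an affine space of dimension }w_e(\la).
\end{equation}

\section{The Mullineux involution via Jordan types}\label{sec_mull}

In this section, $e\geq2$. A property holds for \emph{general} $M\in A^e_\la$
if it holds on a dense open subset.
Proposition \ref{prop_mull} below is a form of the known comparison between geometric and
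combinatorial crystals, see \cite{LTV99,Sai02,ST14}, and the proof uses the usual
Grassmannian fibrations of that theory.

\subsection{Socles}\

For an $e$-graded $M$, set $\soc_i(M)=\{m\in M_i\mid xm=ym=0\}$.
This is a graded ideal of $M$.

\begin{lem}\label{lem_socle}
Let $\la\in\Pi(n)$ and $\eps=\eps_i(\la)$.
For general $M\in A^e_\la$, the space $\soc_i(M)$ has dimension $\eps$,
and $x$ has Jordan type $\te_i^{\,\eps}\la$ on $M/\soc_i(M)$.
\end{lem}

\begin{proof}
Let $N$ be the graded $\C[x]$-module underlying the point $I_\la$, and
let $\mathcal{Y}$ be the vector space of its endomorphisms of degree $-1$.
Let $\mathcal{Y}^\circ$ be the set of $y\in\mathcal{Y}$ such that $1$ generates $N$ over $\C[x,y]$.
It is open and non-empty, and by Lemma \ref{lem_jordan} we have a morphism $\mathcal{Y}^\circ\to A^e_\la$.

This morphism is surjective. Indeed, let $M\in A^e_\la$ and $0\leq b<\la'_1$.
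By Lemma \ref{lem_jordan}, there is a homogeneous element
$g_b\in y^b+\sum_{b'<b}\C[x]y^{b'}$ of $M$ killed by $x^{\la_{b+1}}$.
The $g_b$ generate $M$ over $\C[x]$.
So $x^ay^b\mapsto x^ag_b$ is an isomorphism of graded $\C[x]$-modules $N\to M$ which sends $1$ to $1$.
It therefore suffices to consider $N$ with a general $y\in\mathcal{Y}$.

Set $F_i(t)=N_i\cap\ker x\cap x^{t-1}N$.
A basis of this space is given by the $i$-boxes which end a row of length at least $t$,
so $\dim F_i(t)=R_i(t)$.
Each $y\in\mathcal{Y}$ restricts to a linear map $F_i(1)\to F_{i-1}(1)$
which sends $F_i(t)$ into $F_{i-1}(t)$ for all $t$, and whose kernel is $\soc_i$.
Every such linear map occurs, because a Jordan block embeds in any block which is at least as long.
For a general map with this pattern of non-zero entries, the deficiency form of Hall's marriage theorem gives
$$\dim\big(\soc_i\cap\,x^{t-1}N\big)=\max_{s\geq t}\,\big(R_i(s)-R_{i-1}(s)\big).$$
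By Lemma \ref{lem_normal}, this is the number of normal $i$-boxes in the rows of length at least $t$.
So the rank of $x^{t-1}$ drops by this number when we divide by $\soc_i$.
It drops by the same number when we remove the normal $i$-boxes from $\la$.
As the ranks of the powers of $x$ determine its Jordan type, the lemma follows.
\end{proof}

\subsection{Exchanging the two variables}\

\begin{prop}\label{prop_mull}
Let $\la$ be $e$-regular. For general $M\in A^e_\la$, the operator $y$ is nilpotent
with Jordan type $m_e(\la)$.
\end{prop}

\begin{proof}
If $y$ had a non-zero eigenvalue $\eta$ on $M\in A^e_\la$, then $x$ would have the same Jordan type
on the $e$ generalised eigenspaces for the eigenvalues $\zeta\eta$, where $\zeta^e=1$.
This contradicts the regularity of $\la$. So $y$ is nilpotent.
Let $\mu$ be its type for general $M$.

We argue by induction on $|\la|$, the case $\la=\emptyset$ being clear.
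Choose $i$ with $\eps=\eps_i(\la)>0$, and set $\bar\la=\te_i^{\,\eps}\la$.
By Lemma \ref{lem_socle}, the rule $M\mapsto\bar M=M/\soc_i(M)$ defines a morphism $\pi$
from a dense open subset of $A^e_\la$ to $A^e_{\bar\la}$.

We claim that $\pi$ is dominant.
Write $\bar M=\C[x,y]/\bar I$ and $\bar n_j=\dim\bar M_j$.
The fibre over $\bar M$ embeds in the Grassmannian of subspaces of codimension $\eps$ in
the degree $i$ part of $\bar I/(x,y)\bar I$. Let $\varphi$ be the dimension of this part.
In degree $i$, the Koszul complex of $\bar M$ is
$$\bar M_i\longrightarrow\bar M_{i+1}\oplus\bar M_{i-1}\longrightarrow\bar M_i.$$
The kernel of the first map is $\soc_i(\bar M)$, which is zero because $i\pm1\neq i$.
Taking Euler characteristics gives
$\varphi=\delta_{i,0}-2\bar n_i+\bar n_{i+1}+\bar n_{i-1}$.
By \eqref{eq_weight}, it follows that $w_e(\la)-w_e(\bar\la)=\eps(\varphi-\eps)$.
This is the dimension of the Grassmannian, so the claim follows from \eqref{eq_cell}.
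By induction, $y$ has type $m_e(\bar\la)$ on $\bar M$ for general $M$.

Now exchange $x$ and $y$, which negates the degrees.
This embeds a dense open subset of $A^e_\la$ in $A^e_\mu$.
Comparing graded dimensions in \eqref{eq_weight}, we find $w_e(\mu)=w_e(\la)$, so the image is dense.
We may thus apply Lemma \ref{lem_socle} to $\mu$ and $-i$.
It shows that $\eps_{-i}(\mu)=\eps$, and that $y$ has type $\te_{-i}^{\,\eps}\mu$ on $\bar M$ for general $M$.
Hence $\mu=\tf_{-i}^{\,\eps}\,m_e(\bar\la)=m_e(\la)$ by \eqref{eq_mull}.
\end{proof}

\section{Indexation by conjugacy classes}\label{sec_index}

\subsection{The arc attached to a cycle type}\label{sec_arc}\

Fix a chamber $\mathcal{C}$ and a partition $\ka=(k_1,\dots,k_r)\in\Pi(n)$.
The integers $j_i=\lfloor k_i\theta\rfloor$ do not depend on $\theta\in\mathcal{C}$.
Let $\kk$ be the field of rational functions over $\C$ in $2n$ indeterminates
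$\xi_{i,s}$ and $\eta_{i,s}$, where $1\leq i\leq r$ and $0\leq s<k_i$.
Let $K=\kk((z))$, with its valuation $\val$. Consider the $n$-dimensional algebra
$$E=\prod_{i=1}^rK[u_i]/(u_i^{k_i}-z)$$
and its two elements
\begin{equation}\label{eq_arc}
x=\Big(u_i^{-j_i}\sum_{s=0}^{k_i-1}\xi_{i,s}u_i^s\Big)_i\,,\qquad
y=\Big(u_i^{j_i+1}\sum_{s=0}^{k_i-1}\eta_{i,s}u_i^s\Big)_i\,.
\end{equation}
The $n$ eigenvalues of $x$ are obtained by substituting for $u_i$ the $k_i$-th roots of $z$.
They are distinct, so $x$ generates $E$.
We obtain a point $P$ of $H$ over $K$, which is in fact defined over $\kk(z)$.

Let $\widehat K\supset K$ be the field of Hahn series over $\kk$ with real exponents.
We only use that it contains all real powers of $z$, and that its valuation ring $V$ has residue field $\kk$.
For $\theta$ in the closure of $\mathcal{C}$, put
$$X=z^\theta x\qquad\text{and}\qquad Y=z^{-\theta}y.$$
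On the $i$-th factor, the eigenvalues of $X$ and $Y$ have respective valuations
\begin{equation}\label{eq_val}
\theta-\frac{j_i}{k_i}\geq0\qquad\text{and}\qquad\frac{j_i+1}{k_i}-\theta\geq0.
\end{equation}
So $X$ and $Y$ are integral over $V$.
The algebra $B_\theta=V[X,Y]\subset E\otimes_K\widehat K$ is then a finitely generated
torsion-free $V$-module, hence it is free of rank $n$.
Its reduction
$$M_\theta=B_\theta\otimes_V\kk,$$
with the generators $X$ and $Y$, is a point of $H$ over $\kk$.
It is the limit of $z^\theta\cdot P$ as $z\to0$.

If $P\in U_\la$ and $c\in\C[U_\la]$ has weight $h$, we write
$$v_\theta(c)=\val c(z^\theta\cdot P)=\val c(P)+h\theta.$$

\begin{lem}\label{lem_limit}
Let $\theta$ lie in the closure of $\mathcal{C}$.
\begin{enumerate}
\item We have $M_\theta\in U_\la$ if and only if $P\in U_\la$ and $v_\theta(c^p_q)\geq0$ for all $p,q$.
In this case, $c(M_\theta)$ is the residue of $c(z^\theta\cdot P)$ for all $c\in\C[U_\la]$.
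\item If $\theta=d/e$, then $M_\theta$ is $e$-graded.
If $\theta$ is irrational, then $M_\theta$ is $e$-graded for all $e$.
\item There is $\la\in\Pi(n)$ such that $M_\theta=I_\la$ for all $\theta\in\mathcal{C}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Nakayama's lemma, both conditions say that the boxes of $\la$, evaluated at $X$ and $Y$,
form a $V$-basis of $B_\theta$.

(2) Choose a chart containing $M_\theta$. If $c$ has weight $h$ and $c(M_\theta)\neq0$,
then $v_\theta(c)=0$, and so $h\theta\in\Z$.

(3) Let $\theta\in\mathcal{C}$. By (2), $M_\theta$ is $e$-graded for some $e>n$.
One of its graded pieces is zero, so $X$ is nilpotent on it, say of type $\la$.
Then $M_\theta\in A^e_\la$. Since $w_e(\la)=0$, this variety is the point $I_\la$.
By (1), the condition $M_\theta=I_\la$ says that $P\in U_\la$ and that $v_\theta$ is positive on a finite set of
generators $c^p_q$, $p\notin\la$, of $\C[U_\la]$.
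This is an open condition on $\theta$, and $\mathcal{C}$ is connected.
\end{proof}

\begin{defi}\label{def_psi}
For $\theta\in\mathcal{C}$, we denote by $\Psi_\theta(\ka)$ the partition $\la$ of Lemma \ref{lem_limit} (3).
We also set $\Psi_\theta(\emptyset)=\emptyset$.
\end{defi}

Replacing $\theta$ by $\theta+1$ does not change $X$ and $Y$.
Replacing $\theta$ by $-\theta$ replaces $j_i$ by $-j_i-1$, which exchanges their roles. Hence
\begin{equation}\label{eq_sym}
\Psi_{\theta+1}(\ka)=\Psi_\theta(\ka)\qquad\text{and}\qquad\Psi_{-\theta}(\ka)=\Psi_\theta(\ka)'.
\end{equation}

\begin{rem}\label{rem_det}
The definition can be made explicit.
Let $\Delta_\mu\in K$ be the determinant of the boxes of $\mu\in\Pi(n)$, evaluated at \eqref{eq_arc},
in the basis $(u_i^s)_{0\leq s<k_i}$ of $E$.
Then $\Psi_\theta(\ka)$ is the unique $\mu$ which minimises
$$\val\Delta_\mu+\theta\cont(\mu).$$
Indeed, if $\la=\Psi_\theta(\ka)$ and $\mu\neq\la$, then $\Delta_\mu/\Delta_\la$ is the value at $P$
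of a function of weight $\cont(\mu)-\cont(\la)$ on $U_\la$ which vanishes at $I_\la$.
\end{rem}

\begin{exa}
Take $\ka=2$, and omit the index $i$.
For $0<\theta<\frac12$, we have $x=\xi_0+\xi_1u$ and $y=z\eta_1+\eta_0u$.
So $\Delta_2=\xi_1$ and $\Delta_{1^2}=\eta_0$, and the two values to compare are $\theta$ and $-\theta$.
Thus $\Psi_\theta(2)=1^2$.
For $\frac12<\theta<1$, we have $x=\xi_1+z^{-1}\xi_0u$ and $y=z\eta_0+z\eta_1u$.
The values are now $\theta-1$ and $1-\theta$, so $\Psi_\theta(2)=2$.
\end{exa}

\subsection{The arc is generic}\

Let $\theta\in\mathcal{C}$ and $\la=\Psi_\theta(\ka)$, and recall the local coordinates $\ga_s$ at $I_\la$.
Since $1\leq|h_s|\leq n$, the number $h_s\theta$ is not an integer.
The inequality $v_\theta(\ga_s)>0$ shows that
$$\tilde\ga_s=z^{\lfloor h_s\theta\rfloor}\ga_s(P)$$
belongs to $\kk[[z]]$. Let $\bar\ga_s\in\kk$ be its constant term.

\begin{prop}\label{prop_generic}
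The elements $\bar\ga_1,\dots,\bar\ga_{2n}$ are algebraically independent over $\C$.
\end{prop}

\begin{proof}
We differentiate with respect to the $2n$ variables $\xi_{i,s},\eta_{i,s}$, treating $z$ as a constant.
After adjoining roots of $z$, the point $P$ is a set of $n$ distinct points of the plane.
Consider those coming from a part $k=k_i$, and put $j=j_i$.
Their coordinates are linear in the $\xi_{i,s}$ and in the $\eta_{i,s}$, with respective matrices
$$\big((\zeta z^{1/k})^{s-j}\big)_{\zeta,s}\qquad\text{and}\qquad\big((\zeta z^{1/k})^{s+j+1}\big)_{\zeta,s},$$
where $\zeta^k=1$ and $0\leq s<k$.
By Vandermonde's formula, the product of the two determinants is a non-zero complex number times a power of $z$.
The exponent is $\frac1k\sum_{s=0}^{k-1}(2s+1)=k$.
By Theorem \ref{thm_hilb} (3), we get
$$P^*\Omega=C\,z^n\bigwedge_{i,s}d\xi_{i,s}\wedge d\eta_{i,s}\qquad\text{with } C\in\C^\times.$$

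The weights $h_s$ form $n$ pairs $\pm h$, and $\lfloor h\theta\rfloor+\lfloor-h\theta\rfloor=-1$.
So $\sum_s\lfloor h_s\theta\rfloor=-n$.
By \eqref{eq_J}, the Jacobian determinant of $\tilde\ga_1,\dots,\tilde\ga_{2n}$ is therefore $C\,J(P)$.
As $J$ has weight $0$, we have $J(P)=J(z^\theta\cdot P)$, and this has constant term $J(I_\la)\neq0$.
The partial derivatives act coefficientwise on $\kk[[z]]$.
So the Jacobian determinant of $\bar\ga_1,\dots,\bar\ga_{2n}$ is non-zero, which proves the claim.
\end{proof}

\subsection{Bijectivity}\

\begin{thm}\label{thm_bij}
If $\theta$ lies in a chamber, then $\Psi_\theta$ is a permutation of $\Pi(n)$.
\end{thm}

\begin{proof}
It suffices to recover $\ka$ from $\theta$ and $\la=\Psi_\theta(\ka)$.
Let $f\in\C[U_\la]$ have weight $0$, and let $\sum_\alpha f_\alpha\ga^\alpha$ be its Taylor series at $I_\la$.
Only monomials of weight $0$ occur in it.
Writing $\{\cdot\}$ for the fractional part, we claim that
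\begin{equation}\label{eq_gauss}
\val f(P)=\min\Big\{\sum_s\alpha_s\{h_s\theta\}\;\Big|\;f_\alpha\neq0\Big\}.
\end{equation}

Let $\fm\subset\C[U_\la]$ be the maximal ideal of $I_\la$.
It is finitely generated, so there is $\delta>0$ such that all elements of $\fm^N$
have valuation at least $N\delta$ at $z^\theta\cdot P$.
The difference $f-\sum_{|\alpha|<N}f_\alpha\ga^\alpha$ lies in $\fm^N$ and has weight $0$.
Hence the Taylor series converges to $f(P)$ in $K$.
Moreover, if $\sum_s\alpha_sh_s=0$, then
$$\ga^\alpha(P)=z^{\sum_s\alpha_s\{h_s\theta\}}\,\tilde\ga^\alpha.$$
As all $\{h_s\theta\}$ are positive, finitely many terms have the smallest exponent.
By Proposition \ref{prop_generic}, their leading coefficients do not cancel. This proves \eqref{eq_gauss}.

Apply this to the coefficients of the characteristic polynomial of $xy$,
which are regular functions of weight $0$ on $H$.
We find that the Newton polygon of the characteristic polynomial of $xy$ on $E$ depends only on $\la$ and $\theta$.
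By \eqref{eq_arc}, the $i$-th factor of $E$ contributes $k_i$ eigenvalues of valuation $1/k_i$.
So this polygon determines $\ka$.
\end{proof}

\section{Crossing a wall}\label{sec_wall}

Fix a rational number $\theta_0=d/e$ with $e\geq1$.
For a partition $\ka$ of any size, set $\Psi_\pm(\ka)=\Psi_{\theta_0\pm\delta}(\ka)$ with $\delta>0$ small.
By Theorem \ref{thm_bij}, these are two size-preserving permutations of the set of all partitions.
Let $P^\pm$ be the point \eqref{eq_arc} for the chamber containing $\theta_0\pm\delta$,
and let $M^\pm(\ka)$ be its limit $M_{\theta_0}$.

\subsection{The limit on the wall}\

\begin{lem}\label{lem_wall}
Let $\la=\Psi_-(\ka)$.
\begin{enumerate}
\item The point $M^-(\ka)$ lies in $A^e_\la$, and in no proper closed subvariety of it defined over $\C$.
\item On $M^-(\ka)$, the operator $X$ is nilpotent of type $\Psi_-(\ka)$.
On $M^+(\ka)$, the operator $Y$ is nilpotent of type $\Psi_+(\ka)'$.
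\end{enumerate}
\end{lem}

\begin{proof}
Let $c=c^p_q$ with $p\notin\la$, and let $h$ be its weight. For all small $\delta>0$, we have
$$v_{\theta_0}(c)=v_{\theta_0-\delta}(c)+h\delta>h\delta.$$
So $v_{\theta_0}(c)\geq0$, and the inequality is strict if $h\geq0$.
By Lemma \ref{lem_limit}, $M^-(\ka)$ lies in $A^e_\la$.

There are $w_e(\la)$ indices $s$ such that $h_s$ is negative and divisible by $e$.
For these, $\lfloor h_s(\theta_0-\delta)\rfloor=h_s\theta_0$, so that $\ga_s(M^-(\ka))=\bar\ga_s$.
These values are algebraically independent by Proposition \ref{prop_generic}.
With \eqref{eq_cell}, this proves (1).
The first claim of (2) follows from Lemma \ref{lem_jordan}.
The second follows from the first, applied to $-\theta_0$, by exchanging $X$ and $Y$ as in \eqref{eq_sym}.
\end{proof}

\subsection{Cycles and periods}\

We now show that a cycle of length $et$ creates a period with rows of length $t$.

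\begin{prop}\label{prop_period}
Let $\ka=\rho\cup e\tau$, where $\rho$ is $e$-class regular. Then
$$\Psi_-(\ka)=\Psi_-(\rho)\cup\tau^{[e]}\qquad\text{and}\qquad\Psi_+(\ka)'=\Psi_+(\rho)'\cup\tau^{[e]}.$$
\end{prop}

\begin{proof}
By \eqref{eq_sym}, it suffices to prove the first equality. We compute $B_{\theta_0}$ for the point $P^-$.

Let $B_\rho$ be the image of $B_{\theta_0}$ in the product of the factors indexed by the parts of $\rho$.
Its reduction is $M^-(\rho)$, up to an extension of scalars.
For these parts, $k_i\theta_0\notin\Z$, so the inequalities \eqref{eq_val} are strict.
Hence $Y$ is nilpotent on $M^-(\rho)$.

Next, consider a part $k_i=et$, so that $j_i=dt-1$.
Over $\widehat K$, we have $u^{k_i}-z=\prod_{\zeta^e=1}(u^t-\zeta z^{1/e})$.
So the $i$-th factor of $E\otimes\widehat K$ is the product of $e$ algebras, which contain the lattices
$$B_{i,\zeta}=V[u]/(u^t-\zeta z^{1/e}).$$
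In $B_{i,\zeta}$ we have $u^{dt}=\zeta^dz^{\theta_0}$, and therefore
$$X=\zeta^{-d}\,u\sum_s\xi_{i,s}u^s\qquad\text{and}\qquad Y=\zeta^{d}\sum_s\eta_{i,s}u^s.$$
The reduction of $B_{i,\zeta}$ is $\kk[u]/(u^t)$.
It is generated by $X$, which acts on it as one nilpotent Jordan block of size $t$.
The only eigenvalue of $Y$ on it is $\zeta^d\eta_{i,0}$.

We have shown that $B_{\theta_0}$ is contained in $B=B_\rho\times\prod_{i,\zeta}B_{i,\zeta}$.
Since $d$ is prime to $e$, the eigenvalues $\zeta^d\eta_{i,0}$ are distinct, and they are non-zero.
So the idempotents of the factors of $B\otimes\kk$ are polynomials in $Y$.
It follows that $X$ and $Y$ generate $B\otimes\kk$, and that $B_{\theta_0}=B$ by Nakayama's lemma.
The Jordan type of $X$ on $M^-(\ka)$ is thus the union of its type on $M^-(\rho)$ and of $\tau^{[e]}$.
We conclude by Lemma \ref{lem_wall} (2).
\end{proof}

\subsection{The decomposition theorem}\

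The next statement says that $\Psi_-$ matches the two decompositions in \eqref{eq_split}.
It plays the role of the decomposition into commuting crystals of \cite[Section 6]{Ger18}.

\begin{thm}\label{thm_decomp}
Let $\ka=\rho\cup e\tau$, where $\rho$ is $e$-class regular.
Then $\nu=\Psi_-(\rho)$ is $e$-regular, and
$$\Psi_-(\ka)=\nu\cup\tau^{[e]},\qquad\Psi_+(\ka)'=m_e(\nu)\cup\tau^{[e]}.$$
In particular,
\begin{equation}\label{eq_inter}
\si_e\circ\Psi_-=\tau_e\qquad\text{and}\qquad\wc_e\circ\Psi_-=\Psi_+\circ t_e.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $\nu=\nu_0\cup\si^{[e]}$ with $\si\neq\emptyset$.
By Theorem \ref{thm_bij}, we can write $\nu_0=\Psi_-(\ka_0)$.
Applying Proposition \ref{prop_period} to $\ka_0$ and to $\ka_0\cup e\si$, we get
$\Psi_-(\ka_0\cup e\si)=\nu=\Psi_-(\rho)$.
So $\rho=\ka_0\cup e\si$, which is impossible. Hence $\nu$ is $e$-regular.

By Proposition \ref{prop_period}, it remains to show that $\Psi_+(\rho)'=m_e(\nu)$.
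We may assume that $\rho\neq\emptyset$, so that $e\geq2$.
For each part $k$ of $\rho$, the number $k\theta_0$ is not an integer.
So $P^+=P^-$ for $\rho$, and $M^+(\rho)=M^-(\rho)$.
By Lemma \ref{lem_wall} (1), this point lies over the generic point of $A^e_\nu$.
The type of $Y$ on it is $m_e(\nu)$ by Proposition \ref{prop_mull},
and it is $\Psi_+(\rho)'$ by Lemma \ref{lem_wall} (2).

The first identity in \eqref{eq_inter} is now clear. For the second, we have
$$\Psi_+(t_e(\ka))=\Psi_+(\rho\cup e\tau')=\big(m_e(\nu)\cup(\tau')^{[e]}\big)'=\wc_e(\Psi_-(\ka)).\qedhere$$
\end{proof}

\subsection{Proof of the conjecture}\

\begin{thm}\label{thm_main}
Let $\la\in\Pi(n)$, and let $\theta\in(0,1)$ lie in a chamber. Then
\begin{equation}\label{eq_main}
W_\theta(\la)=\Psi_\theta\big(T_\theta(\la')\big).
\end{equation}
If $d/e$ is the right endpoint of this chamber, then
$$\si_e(W_\theta(\la))=\tau_e(T_\theta(\la')).$$
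In particular, Conjecture \ref{conj_bez} is true.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm_decomp} with $\theta_0=0/1$.
It gives $\Psi_\theta(\ka)=\ka'$ for $0<\theta<1/n$.
There, $W_\theta$ and $T_\theta$ are the identity, so \eqref{eq_main} holds in the first chamber.
Both sides are constant on each chamber, and the second identity in \eqref{eq_inter}
carries \eqref{eq_main} across each wall.
The equality of partitions then follows from the first identity in \eqref{eq_inter}.
\end{proof}

\begin{cor}
For $1-1/n<\theta<1$, we have $W_\theta(\la)=T_\theta(\la')$ for all $\la\in\Pi(n)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm_decomp} with $\theta_0=1/1$, the map $\Psi_\theta$ is the identity in this chamber.
\end{proof}

So the composition of all the extended Mullineux maps along the Farey sequence
can be computed by conjugations alone.

\section{Applications}\label{sec_appl}

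\subsection{Wall-crossing of rectangles}\

Formula \eqref{eq_main} and Remark \ref{rem_det} compute $W_\theta$ without any Mullineux involution.
For rectangles, the determinants can be avoided as well.
The map $t_e$ sends $k^m$ to $(em)^{k/e}$ if $e$ divides $k$, and fixes it otherwise.
So if $\la$ is a rectangle, then so is $T_\theta(\la')$, and the following proposition gives $W_\theta(\la)$.
We may take $\theta$ irrational, since all maps are constant on chambers.

\begin{prop}\label{prop_rect}
Let $\theta$ be irrational, and let $k,m\geq1$. Put $j=\lfloor k\theta\rfloor$ and $\alpha=\{k\theta\}$.
Give each $(a,b)\in\Z_{\geq0}^2$ the colour $(j+1)b-ja \bmod k$ and the height
$$\hgt(a,b)=\alpha a+(1-\alpha)b.$$
Then $\Psi_\theta(k^m)$ consists of the $m$ boxes of smallest height in each of the $k$ colours.
\end{prop}

\begin{proof}
The heights are distinct because $\alpha$ is irrational.
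Multiplication by $xy$ increases both the colour and the height by $1$, so each colour occurs infinitely often.
Let $D$ be the set of $km$ boxes in the statement.
If there are $m$ boxes of the colour of $p$ and of smaller height, the same is true for $xp$ and $yp$.
So $D$ is a partition.

For $p=x^ay^b$, put $o(p)=(j+1)b-ja$, so that $\hgt(p)=o(p)+k\theta\cont(p)$.
In the $i$-th factor of $E$, the leading term of $p$ is $\xi_{i,0}^a\eta_{i,0}^b\,u_i^{o(p)}$.
For $m$ distinct monomials, the vectors $(\xi_{i,0}^a\eta_{i,0}^b)_{1\leq i\leq m}$
are linearly independent over $\kk$.
Hence, for any $c_q\in K$, the smallest order in the $u_i$ of the components of $\sum_{q\in D}c_q\,q$ is
$$\min_{q\in D}\,\big(k\val c_q+o(q)\big).$$
Indeed, the boxes $q$ attaining this minimum all have the same colour.
In particular, $D$ is a basis of $E$.

Let $p\notin D$ and $q\in D$ with $c^p_q(P)\neq0$. By the above, the integer
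$$\ell=k\val c^p_q(P)+o(q)-o(p)$$
is non-negative. The box $(xy)^\ell p$ has the colour of $q$ and does not lie in $D$.
Therefore
$$k\,v_\theta(c^p_q)=\ell+\hgt(p)-\hgt(q)=\hgt\big((xy)^\ell p\big)-\hgt(q)>0.$$
By Lemma \ref{lem_limit} (1), we have $M_\theta=I_D$.
\end{proof}

\begin{exa}\
\begin{enumerate}
\item If $\la$ is the one-row partition, then $T_\theta(\la')=1^n$ for all $\theta$.
So $W_\theta(\la)$ consists of the $n$ boxes for which $\theta a+(1-\theta)b$ is smallest.
This is the trajectory studied in \cite{DY19,Dob21}.
\item In Example \ref{exa_six}, take $\frac15<\theta<\frac14$.
Then $k=6$, $m=1$, $j=1$ and $\frac15<\alpha<\frac12$.
The lowest boxes of colours $0,1,\dots,5$ are $1,\,xy,\,y,\,x^3,\,x^2,\,x$.
They form the partition $4.2$, as in the table.
\end{enumerate}
\end{exa}

\subsection{Supports of simple modules for rational Cherednik algebras}\

Let $L_c(\la)$ be the simple module labelled by $\la$ in the category $\cO$ of the
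rational Cherednik algebra of $(\fS_n,\C^n)$ with parameter $c$.
We normalise $c$ so that $L_{1/n}(\mathrm{triv})$ has one-dimensional support.
Let $d/e>0$ with $e\geq2$.
By Wilcox \cite{Wil17}, the support of $L_{-d/e}(\la)$ is the set of points of $\C^n$
having $|\si_e(\la)|$ disjoint groups of $e$ equal coordinates.
Its dimension is $n-(e-1)|\si_e(\la)|$. Theorem \ref{thm_main} now gives the following.

\begin{cor}
Let $d/e\in(0,1)$ be a wall, let $\theta$ lie in the chamber immediately to its left, and let $\la\in\Pi(n)$.
Let $N$ be the sum of the parts of $T_\theta(\la')$ which are divisible by $e$. Then
$$\dim\operatorname{Supp}L_{-d/e}\big(W_\theta(\la)\big)=n-N+\frac Ne.$$
In particular, this module has full support if and only if no part of $T_\theta(\la')$ is divisible by $e$.
\end{cor}

\end{document}
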